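# On the round complexity of local problems on Galton–Watson trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $T_n$ be a critical Bienaymé–Galton–Watson tree with $n$ nodes whose offspring distribution has moments of all orders. We consider every problem that asks for a labelling of the nodes from a finite set, subject to a rule relating each node to its children, and we determine how many rounds of communication between neighbours the best algorithm needs. The answer is of order $n^{1/k}$ with $k\ge2$, of order $(\log n)^{1/j}$ or $(\log n/\log\log n)^{1/j}$ with $j\ge1$, or else $O(\log\log n)$. For bounded degrees, the last case splits into order $\log\log n$ and $O(\log^*n)$. All of these orders occur, and a combinatorial criterion identifies the exponents. We also show that maximum independent sets and minimum $s$-path vertex covers need $\Theta(\log n)$ rounds, so that leaf peeling is optimal up to a constant factor.

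**Keywords.** Bienaymé–Galton–Watson trees, peeling, locally checkable labellings, distributed algorithms.

## 1. Introduction

The *round complexity* of a problem on a tree measures how far a node must look before it can commit to its own part of a solution. L. Devroye, M. K. Goh, and R. Y. Zhao [11] studied this distance for particular procedures on a conditional Bienaymé–Galton–Watson tree $T_n$. Repeatedly removing the leaves together with their parents yields a maximum independent set after $\Theta(\log n)$ rounds, whereas removing only leaves takes $\Theta(\sqrt n)$ rounds. The largest leaf-height (the distance from a node to the nearest leaf below it) has order $\log n$ or $\log\log n$, according as nodes with one child are possible or not. Its distribution was later found by C. Heuberger, S. J. Selkirk, and S. Wagner [15]. The paper [11] ends by asking about the analogous peeling algorithm for $s$-path vertex covers.

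These results raise a general question. Which orders of growth are possible, if we allow every local problem and every algorithm?

For worst-case trees of bounded degree, the answer is known in the framework of N. Linial [19] and of M. Naor and L. Stockmeyer [21]. Work of Y.-J. Chang, T. Kopelowitz, and S. Pettie [8], Chang and Pettie [9], A. Balliu et al. [4], Chang [7], and C. Grunau, V. Rozhoň, and S. Brandt [14] shows that the orders are $1$, $\log^*n$, $\log\log n$ (for randomized algorithms only), $\log n$, and $n^{1/k}$ with $k\ge1$. Regular rooted trees are treated in [2]. Without a degree bound, the gaps between these orders disappear [6, 22]. Node-averaged complexity [3] averages over the nodes, but still of a worst-case tree. For random trees, N. Broutin, L. Devroye, and N. Fraiman [5] found the limit law of the root value of a finite-state recursion under a coalescence condition. We know of no classification of round complexities on random trees.

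Our main result, Theorem 11, is such a classification. On $T_n$, the complexity of a local problem is one of
$$n^{1/2},\ n^{1/3},\ \ldots,\qquad \log n,\quad \frac{\log n}{\log\log n},\quad (\log n)^{1/2},\quad \Big(\frac{\log n}{\log\log n}\Big)^{1/2},\quad (\log n)^{1/3},\ \ldots,$$
or it is $O(\log\log n)$. No degree bound is needed. The orders in this list that are below $\log n$ lie in a range that is empty in the worst case for bounded degrees. Theorem 13 shows that the best algorithm for minimum $s$-path vertex covers takes order $\log n$ rounds.

Sets of feasible labels, pumping, and fixing a label in the middle of a long path are ideas from [7, 9], which build on the tree contraction of G. L. Miller and J. H. Reif [20]. The new ingredient is to rank the obstacles to a fast algorithm by their probability. A typical branch of height $r$ has probability about $1/r$, while a path of length $r$ with a prescribed pattern is exponentially unlikely. Nesting the two produces the list above.

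**The Bienaymé–Galton–Watson model.** Throughout, the offspring distribution $\xi$ has mean $1$, variance $\sigma^2>0$, and finite moments of every order. This covers the Cayley, plane, Motzkin, binomial, and $t$-ary families of [11]. Each node also carries an independent *input* from a fixed finite alphabet, each letter having positive probability. A one-letter alphabet means that there are no inputs. We write $T$ for the unconditional tree, and consider only $n$ with $\mathbb P\{|T|=n\}>0$. A *tree* is finite, rooted, and ordered, has inputs, and has out-degrees in the support of $\xi$. A *subtree* is a node with all its descendants. The letters $\gamma$ and $C$ denote positive constants that may change from line to line.

**Problems and algorithms.** A *local problem* consists of a finite set $Q$ of labels and a set of allowed tuples $(x;a;y_1,\ldots,y_d)$. A labelling is *valid* if, at every node, its label, its input, and the labels of its children form an allowed tuple. There is no extra condition at the root. We assume that every tree has a valid labelling. Otherwise, by Lemma 1, $T_n$ has none with probability tending to one.

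Each node receives an independent uniform *seed* in $[0,1]$. An *$r$-round algorithm* is a measurable rule, which may depend on $n$, that computes the label of each node from the ball of radius $r$ around it. The ball includes the directions and order of its edges and the degrees, inputs, and seeds of its nodes. This is the randomized LOCAL model. The algorithm *succeeds* if its output is valid.

We say that $O(f(n))$ rounds *suffice* if for every $\delta>0$ there is a $C$ such that, for large $n$, some algorithm with at most $Cf(n)$ rounds succeeds on $T_n$ with probability at least $1-\delta$. The problem has *complexity* $f(n)$ if, in addition, for every $\delta>0$ there is a $\gamma$ such that, for large $n$, no algorithm with at most $\gamma f(n)$ rounds succeeds with probability more than $\delta$.

## 2. Subtrees of the conditional tree

Let $\Sigma_m$ be a sum of $m$ independent copies of $\xi$. We use some standard facts [12, 16, 18]. A list of $n$ degrees with sum $n-1$ has exactly one cyclic shift that is the preorder list of a tree. This is the cycle lemma, and it gives $\mathbb P\{|T|=n\}=\mathbb P\{\Sigma_n=n-1\}/n$. Moreover,
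$$\mathbb P\{\Sigma_n=n-1\}\ge\frac{\gamma}{\sqrt n},\qquad \sup_x\mathbb P\{\Sigma_m=x\}\le\frac{C}{\sqrt{m+1}},\tag{1}$$
$$\mathbb P\{|T|>x\}\sim\frac{C_0}{\sqrt x},\qquad \mathbb P\{T\text{ has height at least }r\}\le\frac Cr,\tag{2}$$
for a constant $C_0>0$. The height and width of $T_n$ have expectation $O(\sqrt n)$ [1].

A *gadget* is a tree in which some leaves are replaced by *holes*. Holes are not counted as nodes, and a lone hole is a gadget. A *context* $c$ is a gadget with at least one node and exactly one hole. Its *length* is the depth of the hole, its *spine* consists of the ancestors of the hole, and the other children of spine nodes are its *side children*. We write $c\circ t$ for the result of substituting $t$ into the hole.

The *weight* $\pi(g)$ of a gadget is the product, over its nodes, of the probabilities of their degrees and inputs. For seeded gadgets, we multiply by Lebesgue measure on the seeds. Thus $\pi$ is multiplicative under substitution, and on trees it is the law of $T$.

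On contexts of a fixed length $L$, $\pi$ is also a probability measure, that of the first $L$ steps along the spine of Kesten's tree [17]. The steps are independent, each spine node has on average $\sigma^2$ side children, and their subtrees are independent copies of $T$. The expected number of nodes at depth $L$ in $T$ whose context has a given property is the $\pi$-probability of that property.

**Lemma 1.** *Let $\mathcal A$ be a measurable set of seeded trees with at most $m$ nodes each, and let $a=\pi(\mathcal A)$. The probability that no subtree of $T_n$ lies in $\mathcal A$ is at most*
$$C\exp\big(-\gamma\lfloor n/(4m)\rfloor\min(1,a\sqrt m)\big).$$
*In particular, it tends to zero uniformly if $a\ge n^{-1/2}$ and $m\le n^{1/4}$.*

*Proof.* Take $n$ independent nodes, each with a degree, an input, and a seed, and condition on the degree sum being $n-1$. One cyclic shift of this list is the preorder list of $T_n$. Any run of consecutive nodes that is the preorder list of a tree is a subtree of $T_n$. By (1), the first $\lfloor n/2\rfloor$ nodes have density at most $C$ with respect to an independent sequence, so we may work with the latter.

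Form $\lfloor n/(4m)\rfloor$ blocks of length $2m$, and read each as the start of a sequence of independent copies of $T$. By (2), $\mathbb E\min(|T|,m+1)\le C\sqrt m$. Hence, for $0\le i<\gamma\min(\sqrt m,1/a)$, with probability at least $1/2$ the first $i$ trees lie outside $\mathcal A$ and have at most $m$ nodes in total. The next tree then lies in $\mathcal A$ with probability $a$, in which case it fits in the block. These events are disjoint for different $i$. So each block independently contains a member of $\mathcal A$ with probability at least $(\gamma/2)\min(1,a\sqrt m)$. ∎

**Lemma 2.** *Suppose that membership in a set $\mathcal B$ of trees depends only on the degrees and inputs of the nodes at depth less than $h$. The probability that some subtree of $T_n$ lies in $\mathcal B$ is at most $Cn\pi(\mathcal B)+Ch/\sqrt n$.*

*Proof.* Turning the nodes at depth $h$ into holes maps $\mathcal B$ to a set of gadgets of total weight $\pi(\mathcal B)$. Let $g$ be one of them, with $s\le n/2$ nodes and $j$ holes. Contract an occurrence of $g$ to a special node of degree $j$, and shift the preorder list so that this node comes first. By the cycle lemma and (1), the expected number of occurrences of $g$ in $T_n$ is
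$$\frac{\pi(g)\,\mathbb P\{\Sigma_{n-s}=n-s-j\}}{\mathbb P\{|T|=n\}}\le Cn\pi(g).$$
An occurrence with $s>n/2$ forces the width of $T_n$ to exceed $n/(2h)$, which has probability at most $Ch/\sqrt n$. ∎

## 3. Cuts and plans

Fix a local problem. For an input $a$ and sets $S_1,\ldots,S_d\subseteq Q$, let $\delta_a(S_1,\ldots,S_d)$ be the set of $x$ such that $(x;a;y_1,\ldots,y_d)$ is allowed for some $y_i\in S_i$. Applying these maps from the bottom up, a gadget $g$ with $j$ holes defines a set $g(S_1,\ldots,S_j)$. It consists of the labels that the root can take when the $i$th hole is labelled from $S_i$.

For a family $\mathcal U$ of subsets of $Q$, let $\langle\mathcal U\rangle$ consist of all $g(S_1,\ldots,S_j)$ with $j\ge0$ and $S_i\in\mathcal U$. Put $\mathcal S_0=\langle\emptyset\rangle$, the family of sets that arise from trees.

A *step over* a family $\mathcal S$ is a relation
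$$\{(x,y):x\in\delta_a(S_1,\ldots,\{y\},\ldots,S_d)\},$$
where $d$ is in the support of $\xi$ and the other arguments belong to $\mathcal S$. Let $\mathcal M(\mathcal S)$ be the set of products of one or more steps, composed as relations from the top down. Thus $\mathcal M(\mathcal S_0)$ consists of the relations between the root label and the hole label of contexts.

A *cut* is a triple $\kappa=(A,q,B)$ of two relations and a label. We put
$$U_\kappa=\{x:(x,q)\in A\},\qquad D_\kappa=\{y:(q,y)\in B\}.$$
If a node on a path is given the label $q$, with relation $A$ above it and $B$ below it, then the top of the path must be labelled from $U_\kappa$ and the bottom from $D_\kappa$. The cut is *basic* if $A,B\in\mathcal M(\mathcal S_0)$.

**Condition $P_k$.** Some basic cut $\kappa$ satisfies $g(U_\kappa,\ldots,U_\kappa)\cap D_\kappa\ne\emptyset$ for every gadget $g$ with at most $k$ holes.

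A *plan of depth $\ell$* is a sequence of sets of cuts $\mathcal C_1\subseteq\cdots\subseteq\mathcal C_\ell$, with associated families $\mathcal S_i=\langle\{U_\kappa:\kappa\in\mathcal C_i\}\rangle$, built as follows. The set $\mathcal C_1$ consists of one basic cut. For $i\ge2$, we choose a label $q_i(E)$ for every idempotent $E\in\mathcal M(\mathcal S_{i-2})$, and add the cuts $(E,q_i(E),E)$ to $\mathcal C_{i-1}$. The plan is *sound* if $S\cap D_\kappa\ne\emptyset$ for all $S\in\mathcal S_\ell$ and $\kappa\in\mathcal C_\ell$.

**Condition $H_\ell$.** There is a sound plan of depth $\ell$.

Clearly $P_{k+1}$ implies $P_k$, and $H_{\ell+1}$ implies $H_\ell$. There are finitely many cuts, so $H_1$ holds if and only if every $P_k$ holds.

**Lemma 3.** *For $N$ large enough in terms of $|Q|$, every sequence of $N$ relations on $Q$ contains two adjacent nonempty blocks with the same idempotent product.*

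*Proof.* Colour each pair $i<j$ in $\{0,\ldots,N\}$ by the product of the relations in positions $i+1,\ldots,j$. Ramsey's theorem gives a monochromatic triangle, and its colour $E$ satisfies $EE=E$. ∎

For each $A\in\mathcal M(\mathcal S_0)$, fix a context $c_A$ with relation $A$. From now on, $N$ satisfies Lemma 3 and exceeds the size of every $c_A\circ c_B$. We also define
$$\varphi_0(r)=1,\qquad\varphi_1(r)=\log r,\qquad\varphi_{i+2}(r)=r\varphi_i(r),$$
and, for $j\ge1$,
$$\rho_{2j}=(\log n)^{1/j},\qquad\rho_{2j+1}=(\log n/\log\log n)^{1/j}.$$
For fixed $\ell\ge2$ and $x>0$, the ratio $\varphi_\ell(x\rho_\ell)/\log n$ tends to a positive constant times $x^{\lfloor\ell/2\rfloor}$.

## 4. Peeling with cuts

A *segment* is a downward path $v_1,\ldots,v_m$ with $m\le N$, together with a choice of a child $w$ of $v_m$. We call $v_1$ its *top* and $w$ its *foot*. The foot does not belong to the segment. The side children of the segment are those of the context between $v_1$ and $w$.

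Fix a plan. Let $(A,q,B)$ be its first cut, and put $c^*=c_A\circ c_B$. The algorithm below deletes nodes in stages, leaving a set $R_i$ after stage $i$, and assigns sets $S(v)\subseteq Q$ as it goes. It uses two kinds of segments.

- A *$1$-segment* lies in $R_0$ and has context $c^*$. Its cut is $(A,q,B)$, and its *pivot* is the root of $c_B$.
- For $i\ge2$, an *$i$-segment* lies in $R_{i-1}$ and has all its side children outside $R_{i-2}$. Its steps, formed with the sets $S$ of the side children, split into two blocks with the same idempotent product $E$. Its cut is $(E,q_i(E),E)$, and its pivot is the first node of the second block.

**Algorithm C** (*Peeling with cuts*). Given a plan of depth $\ell$ and an integer $r\ge N$, this algorithm attempts to label a tree.

**C1.** [Initialize.] Colour the nodes with $3^N$ colours so that each differs from its $N$ nearest ancestors. Set $i\gets0$ and go to C3.

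**C2.** [Cut.] Select a maximal family of disjoint $i$-segments. For each one, with cut $\kappa$, prescribe the label of $\kappa$ at its pivot, assign $U_\kappa$ to its top, and delete its nodes.

**C3.** [Rake.] Repeat $r$ times: delete every node $v$ with no remaining child, and set $S(v)\gets\delta_a(S(u_1),\ldots,S(u_d))$, where $a$ is its input and $u_1,\ldots,u_d$ are its children. Let $R_i$ be the set of remaining nodes.

**C4.** [Loop?] If $i<\ell$, increase $i$ by one and go to C2.

**C5.** [Label.] Split the tree into pieces at the pivots, each pivot being the root of one piece and a hole of another. In each piece, output the lexicographically first valid labelling that extends the prescribed labels. ∎

The only deleted nodes without a set are the non-top nodes of selected segments. Such a node is deleted together with its parent, so every set used above is defined. By induction, a set assigned in stage $i$ belongs to $\mathcal S_i$. In particular, the idempotent of an $i$-segment lies in $\mathcal M(\mathcal S_{i-2})$.

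**Lemma 4.** *Algorithm C can be run in $O((\ell+1)r+\log^*n)$ rounds. Apart from an event of probability $O(1/n)$, it succeeds whenever $R_\ell=\emptyset$ and every assigned set meets $D_\kappa$ for every $\kappa\in\mathcal C_\ell$.*

*Proof.* The first $3\lceil\log_2n\rceil$ bits of the seeds are distinct with probability $1-O(1/n)$. Given such identifiers, a rooted forest of any degree can be $3$-coloured in $O(\log^*n)$ rounds [10, 13]. For C1, apply this to the $N$ forests that join each node to its $j$th ancestor, $1\le j\le N$.

For C2, go through the colours in turn. Each node of the current colour selects, if it can, a segment with itself as top that avoids those already selected. Segments with distinct tops of one colour are disjoint, so this produces a maximal family in $O(1)$ rounds.

We claim that for every $x\in S(v)$, the subtree of $v$ has a valid labelling that gives $v$ the label $x$ and respects the prescriptions. Use induction on the size of the subtree. The claim is immediate for a raked node. Suppose that $v$ is the top of a segment with cut $\kappa=(A,q,B)$ and foot $w$, and choose $y\in S(w)\cap D_\kappa$. Since $(x,q)\in A$ and $(q,y)\in B$, we can label the segment with $q$ at the pivot, $y$ at $w$, and every side child labelled from its set. Induction applies to $w$ and to the side children. The root has a nonempty set, so a valid labelling extending all prescriptions exists. Each constraint involves just one piece, so the choices in C5 fit together.

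It remains to bound the height of a piece. A downward path in a piece may begin with part of a segment. It enters any further segment at its top and, being unable to pass the pivot, can leave only through a side child, which was deleted in an earlier stage. The children of a raked node were also deleted before it. The path therefore has $O((\ell+1)(r+N))$ nodes, and every node can inspect its whole piece in the time allowed. ∎

We say that $c^*$ *occurs along* a downward path if it is the context between two nodes of the path.

**Lemma 5.** *There are sets $\mathcal B_i$ of trees, determined by their first $2(i+1)r$ levels, such that the subtree of every $v\in R_i$ lies in $\mathcal B_i$. Their weights $b_i$ satisfy*
$$b_0\le C/r,\qquad b_1\le(1-\gamma)^{\lfloor r/N\rfloor},\qquad b_i\le(N\sigma^2b_{i-2})^{\lfloor r/N\rfloor}\quad(i\ge2).$$

*Proof.* Let $\mathcal B_0$ consist of the trees of height at least $r$, and use (2).

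If $v\in R_i$ with $i\ge1$, then there is a downward path $v=v_0,\ldots,v_r$ in $R_{i-1}$ that avoids the segments selected in stage $i$. By maximality, this path contains no $i$-segment.

For $i=1$, this means that $c^*$ does not occur along the path. Let $\mathcal B_1$ consist of the trees with such a path of length $r$ from the root. A random context of length $r$ contains at least $\lfloor r/N\rfloor$ independent blocks, each equal to $c^*$ with probability $\pi(c^*)\ge\gamma$. This bounds the expected number of such paths.

For $i\ge2$, Lemma 3 shows that among any $N$ consecutive nodes of $v_0,\ldots,v_{r-1}$, one has a side child in $R_{i-2}$. By induction, the subtree of that child lies in $\mathcal B_{i-2}$. Let $\mathcal B_i$ consist of the trees with a path of length $r$ from the root in which every such block has a side subtree in $\mathcal B_{i-2}$. In a random context, each of $\lfloor r/N\rfloor$ disjoint blocks has this property independently, with probability at most $N\sigma^2b_{i-2}$. ∎

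**Lemma 6.**

(a) *If $H_\ell$ holds, then $O(\rho_{\ell+1})$ rounds suffice.*

(b) *If every $H_\ell$ holds, then $O(\log\log n)$ rounds suffice.*

(c) *If $k\ge3$ and $P_{k-1}$ holds, then $O(n^{1/k})$ rounds suffice.*

*Proof.* (a) Run Algorithm C with a sound plan of depth $\ell$. Induction in Lemma 5 gives $b_\ell\le\exp(-\gamma\varphi_{\ell+1}(r))$ for large $r$. For $r=\lceil C\rho_{\ell+1}\rceil$ with $C$ large, this is at most $n^{-2}$. By Lemma 2, $R_\ell$ is empty with probability tending to one, and Lemma 4 applies.

(b) Choose a constant $r\ge3N$ so large that $b_0,b_1\le\min(1/2,(N\sigma^2)^{-3})$, whatever the first cut is. Then $b_i\le b_{i-2}^2$ for all $i\ge2$. So $b_\ell\le n^{-2}$ for some $\ell=O(\log\log n)$, and we finish as in (a).

(c) Take $\ell=1$, the cut $\kappa$ provided by $P_{k-1}$, and $r=\lceil xn^{1/k}\rceil$. As before, $R_1$ is empty with probability tending to one. Each assigned set $S(v)$ equals $g(U_\kappa,\ldots,U_\kappa)$, where $g$ is the subtree of $v$ with the highest tops of selected segments turned into holes. By Lemma 4, it is enough that every such $g$ has fewer than $k$ holes.

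Suppose that $g$ has at least $k$ holes. Until they reach a hole, the paths from $v$ to these holes lie in $R_0$ and avoid the selected segments. Since $R_1$ is empty, they have length at most $r$. Hence the subtree of $v$ belongs to the set $\mathcal B$ of trees with $k$ incomparable nodes at depth at most $r$, each of height at least $r$, such that $c^*$ does not occur along the paths to them.

We bound $\pi(\mathcal B)$ by the expected number of such $k$-tuples. The union of the paths consists of at most $k-1$ branch nodes and at most $2k-1$ contexts, arranged in one of finitely many ways. A branch node with $b$ distinguished children contributes $\mathbb E\binom\xi b<\infty$. A context contributes at most $\sum_{L\ge0}(1-\gamma)^{\lfloor L/N\rfloor}<\infty$. Each of the $k$ end nodes contributes $b_0$. Thus $\pi(\mathcal B)\le Cr^{-k}$.

Membership in $\mathcal B$ depends on $O(r)=o(\sqrt n)$ levels. By Lemma 2, the failure probability is at most $Cx^{-k}+o(1)$. ∎

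## 5. Subtrees that defeat an algorithm

Fix an $r$-round algorithm with $r$ large, and put $h=r+1$. No constant in this section depends on the algorithm or on $r$.

A seeded tree *enforces* a set $S$ if its root receives a label in $S$ whenever it is a subtree of a seeded tree on which the algorithm succeeds. It is *fatal* if it enforces the empty set. A seeded context *enforces* a cut $\kappa$ if, whenever it occurs in a seeded tree on which the algorithm succeeds, its root receives a label in $U_\kappa$ and the node in its hole receives a label in $D_\kappa$.

**Lemma 7.** *There are a constant $K$, a basic cut $\kappa$, and a set $\mathcal K$ of seeded contexts of length $2h$ with $\pi(\mathcal K)\ge\gamma$, such that each member of $\mathcal K$ enforces $\kappa$, has at most $Kr^2$ nodes, and has at most $Kr$ nodes at depth $2h$.*

*Proof.* A random context $c$ of length $L\le2h$ has on average $L\sigma^2$ side subtrees. By (2), $\mathbb E\min(|c|,M)\le CL\sqrt M$. So for large $K$,
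$$\pi\{c\text{ of length }L:\ |c|\le Kr^2\}\ge3/4\qquad(1\le L\le2h).\tag{3}$$
For $L=2h$, the expected number of nodes at depth $2h$ is at most $2h\sigma^2$. Both size bounds therefore hold with probability at least $1/2$.

The $r$-ball around the spine node at depth $h$ reaches neither the root nor the hole. So the output $q$ at this node is determined by the seeded context. If $A$ and $B$ are the relations of the upper and lower halves, then the context enforces $(A,q,B)$. Take the most likely of the finitely many triples. ∎

**Lemma 8.** *Suppose that $k\ge2$ and $P_k$ fails. For small $\varepsilon>0$ and large $n$, an algorithm with $r=\lfloor\varepsilon n^{1/k}\rfloor$ rounds succeeds on $T_n$ with probability at most $C\exp(-\gamma\varepsilon^{-k})$.*

*Proof.* Take $\kappa$ and $\mathcal K$ from Lemma 7. There is a gadget $g$ with $j\le k$ holes such that $g(U_\kappa,\ldots,U_\kappa)$ misses $D_\kappa$. Its size is bounded, since we may fix one gadget for each basic cut. For $c_0,\ldots,c_j\in\mathcal K$, the tree
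$$c_0\circ g(c_1\circ t_1,\ldots,c_j\circ t_j)\tag{4}$$
is fatal, whatever the seeds of $g$ and the seeded trees $t_i$. Put $M=Kr^2$, and let the $t_i$ range over the trees with $M<|t_i|\le4M$. By (2), these have weight at least $\gamma/r$. We must control the number of ways in which one tree can be written in the form (4).

Call a node *big* if its subtree has more than $M$ nodes. Outside the $t_i$, the big nodes are exactly the ancestors of their roots.

- If $j=0$, then $c_0$ is determined by a node at depth $2h$, for which there are at most $Kr+1$ choices. The fatal trees have weight at least $\gamma/r$.
- If $j=1$, following the big nodes recovers $c_0$ and $c_1$. The weight is again at least $\gamma/r$.
- If $j\ge2$, we also place above (4) an arbitrary seeded context of length between $1$ and $r$ with at most $M$ nodes. By (3), these contexts have total weight at least $3r/4$. The highest node with two big children is the last common ancestor of the holes of $g$. Its depth determines the length of the added context, and following the big nodes then recovers all the parts. The weight is at least $\gamma r^{1-j}$.

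In every case we have a set of fatal trees with at most $Cr^2$ nodes and weight at least $\gamma r^{1-k}$. By Lemma 1, the success probability is at most $C\exp(-\gamma nr^{-2}r^{2-k})$. ∎

**Lemma 9.** *Suppose that $\ell\ge2$ and $H_\ell$ fails. For small $\varepsilon>0$, the success probability of algorithms with $r=\lfloor\varepsilon\rho_\ell\rfloor$ rounds tends to zero uniformly.*

*Proof.* Call a set of seeded trees, or of seeded contexts of one length, *$i$-cheap* if its weight is at least $\exp(-C\varphi_i(r))$ and its members have at most $r^C$ nodes. An $i$-cheap set is $(i+1)$-cheap. We build a plan in which every cut of $\mathcal C_i$ is enforced by an $i$-cheap set of contexts, and every member of $\mathcal S_i$ is enforced by an $i$-cheap set of trees. There are finitely many plans of depth $\ell$, so all gadgets and factorizations below can be taken of bounded size.

A member of $\mathcal S_0$ is enforced by a fixed tree with arbitrary seeds. Lemma 7 provides $\mathcal C_1$.

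Suppose that $i\ge1$ and that $\mathcal C_i$ has been built. Putting a leaf in the hole of a context that enforces $\kappa$ gives a tree that enforces $U_\kappa$. Each tree arises from at most $r^C$ contexts, and $\log r\le\varphi_i(r)$, so these trees form an $i$-cheap set. Substituting them into a fixed gadget deals with any member of $\mathcal S_i$.

Now suppose that $i\ge2$, and let $E=e_1\cdots e_m\in\mathcal M(\mathcal S_{i-2})$ be an idempotent, written as a product of steps. Consider the seeded contexts whose spine follows $e_1,\ldots,e_m$ repeated $2h$ times, with each side subtree drawn from the $(i-2)$-cheap set enforcing the corresponding member of $\mathcal S_{i-2}$. Their weight is at least
$$\exp(-Cr\varphi_{i-2}(r))=\exp(-C\varphi_i(r)).$$
The output at the spine node at depth $hm$ is determined by the context. Let $q_i(E)$ be its most likely value, and keep the contexts that produce this value, losing a factor of at most $|Q|$. Since $E^h=E$, they enforce $(E,q_i(E),E)$. This builds $\mathcal C_i$.

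The resulting plan is not sound, so some $S\in\mathcal S_\ell$ misses some $D_\kappa$ with $\kappa\in\mathcal C_\ell$. If $c$ enforces $\kappa$ and $t$ enforces $S$, then $c\circ t$ is fatal. Each tree has at most $r^C$ such representations, so we have an $\ell$-cheap set of fatal trees. For small $\varepsilon$, its weight is at least $n^{-1/2}$, and Lemma 1 applies. ∎

The last lemma adapts the derandomization and speed-up arguments of [8].

**Lemma 10.** *Suppose that $\xi\le\Delta$. For some $\varepsilon>0$, either the best success probability with $r=\lfloor\varepsilon\log\log n\rfloor$ rounds tends to zero, or $O(\log^*n)$ rounds suffice.*

*Proof.* Put $L=(\Delta+1)^{2r+6}$, and choose $\varepsilon$ so that $L\le\sqrt{\log n}$ for large $n$. If the first alternative fails, there are $\delta>0$ and arbitrarily large $n$ for which some algorithm succeeds with probability at least $\delta$. Fix such an algorithm for one large $n$, and fix a context $c$ of length $r+1$ whose side children are leaves.

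Let $t$ be a tree with $|c\circ t|\le L$. The outputs on $t$ are determined by the seeded tree $c\circ t$. They are invalid on $t$ with probability less than $n^{-1/4}$ over the seeds. Otherwise the offending seedings would form a fatal set of weight at least $e^{-CL}n^{-1/4}\ge n^{-1/2}$, contradicting Lemma 1.

Draw one seed for each of the names $1,\ldots,L$. There are at most $e^{CL}L^L<n^{1/4}$ ways to choose $t$ and give distinct names to the nodes of $c\circ t$. So some fixed draw makes the output valid for all of them.

Now regard $r$ and $L$ as constants. Let $t'$ be any tree, whose root simulates $c$ above itself. In $O(\log^*|t'|)$ rounds, colour $c\circ t'$ with $L$ colours so that nodes within distance $2r+2$ differ [19]. Use the colours as names and run the fixed algorithm.

Validity at $v\in t'$ depends only on the $(r+1)$-ball around $v$. Let $u$ be the $(r+2)$th ancestor of $v$ in $t'$, or the root of $t'$ if there is none. Let $t$ be the subtree of $u$, with the nodes at depth $2r+4$ turned into leaves. Then $|c\circ t|\le L$, and $v$ has the same ball in $c\circ t$. The names in this ball are distinct, so they extend to distinct names on $c\circ t$. Hence the output is valid at $v$. ∎

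## 6. Asymptotics of the round complexity

**Theorem 11.** *Let $\xi$ have mean $1$, nonzero variance, and finite moments of all orders. Every local problem that is solvable on all trees falls under exactly one of the following cases.*

(a) *$H_1$ fails. If $k\ge2$ is least such that $P_k$ fails, the complexity on $T_n$ is $n^{1/k}$.*

(b) *$H_1$ holds, but some $H_\ell$ fails. If $\ell$ is least with this property, the complexity is $(\log n)^{1/j}$ when $\ell=2j$, and $(\log n/\log\log n)^{1/j}$ when $\ell=2j+1$.*

(c) *Every $H_\ell$ holds, and $O(\log\log n)$ rounds suffice. If $\xi$ is bounded, then either the complexity is $\log\log n$ or $O(\log^*n)$ rounds suffice.*

*For every such $\xi$ and a two-letter input alphabet, each order in (a) and (b) occurs, as does $\log\log n$.*

*Proof.* In (a), the lower bound is Lemma 8. The upper bound is Lemma 6(c) if $k\ge3$. If $k=2$, every node can inspect the whole tree, whose expected height is $O(\sqrt n)$. Part (b) follows from Lemmas 6(a) and 9, and part (c) from Lemmas 6(b) and 10. The last assertion is proved in the examples below. ∎

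The conditions involve $\xi$ only through its support. For instance, a problem in case (a) or (b) has the same complexity on Cayley trees as on plane trees.

For bounded $\xi$, each condition is a finite check. A sound plan with $\mathcal C_i=\mathcal C_{i+2}$ can be continued forever by repeating its choices at level $i+2$, so only finitely many $H_\ell$ need testing. The case and the exponent are therefore computable.

A *recursion* is a problem in which the input of a node and the labels of its children allow exactly one label. We discard the labels that are attained at the root of no tree, and call a context *constant* if its root label does not depend on the label of its hole.

**Corollary 12.** *A recursion has complexity $\sqrt n$ if no context is constant. If all sufficiently long contexts are constant, then $O(1)$ rounds suffice. In every other case, the complexity is $\log n$.*

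*Proof.* Here $\mathcal S_0$ consists of all singletons. For a basic cut $\kappa=(A,q,B)$, the set $D_\kappa$ meets all of them only if $B$ is constant with value $q$. So $P_2$ fails if no context is constant. Otherwise, taking $A=B$ constant with value $q$ shows that $H_1$ holds.

If $H_2$ holds, then every idempotent of $\mathcal M(\mathcal S_0)$ is constant. By Lemma 3, so is every context of length at least $N$. Thus $H_2$ fails in the third case.

In the second case, the subtrees at a large fixed depth can be replaced by leaves, one at a time, without changing the root label. ∎

An *$s$-path vertex cover* is a set of nodes meeting every downward path with $s$ nodes. For $s=2$, the minimum covers are the complements of the maximum independent sets. The definition of complexity applies unchanged to the task of finding a minimum cover.

**Theorem 13.** *For each $s\ge2$, finding a minimum $s$-path vertex cover of $T_n$ has complexity $\log n$. The same holds for a maximum independent set.*

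*Proof.* Give each node the label $1+\max_iy_i$ modulo $s$, where the $y_i\in\{0,\ldots,s-1\}$ are the labels of its children and an empty maximum is $0$. The nodes labelled $0$ form the minimum cover computed by Algorithm P of [11]. A context whose root has a side child labelled $s-1$ is constant, so Corollary 12 gives the upper bound.

For the lower bound, fix $d\ge2$ in the support of $\xi$, and let $z$ be the complete $d$-ary tree of height $s-1$. A *comb* is a path $x_1,\ldots,x_L$ of first children, with $L=js+s-1$, in which $x_L$ is a leaf and every other $x_i$ has $d-1$ copies of $z$ as its remaining subtrees. Let $t$ consist of a root $u$ with $d$ combs below it, all inputs being equal.

Consider a minimum cover of a tree that has $t$ as a subtree. All $s$-node paths meeting $t$ are covered by $u$, the roots of the copies of $z$, and the $x_i$ with $s\mid i$. So the cover uses at most this many nodes of $t$. It needs one node in each copy of $z$ and $j$ nodes on each comb path. Without $u$, it would need $j+1$ nodes on each of the $d\ge2$ comb paths, which is too many. Hence it uses exactly $j$ nodes on each comb path, and these must be the $x_i$ with $s\mid i$.

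Take $j=O(r)$ large enough that one comb has nodes $x_a$ and $x_b$, with $s\mid a$ and $s\nmid b$, whose $r$-balls are disjoint and isomorphic. Their outputs are independent and identically distributed, so both are correct with probability at most $1/4$. The fatal seedings of $t$ thus have weight at least $e^{-Cr}$. For $r=\lfloor\varepsilon\log n\rfloor$ with $\varepsilon$ small, Lemma 1 applies. ∎

**Examples.** We now realize the orders in Theorem 11. Fix $d\ge2$ in the support of $\xi$, and let the inputs be $0$ and $1$.

Examples (ii) and (iii) use the following *parity rule*. A node may *answer* "even" or "odd" only if all its children answer, and its answer must be the parity of the number of ones in its subtree. This is a local rule, and it has the following property.

(∗) If $\kappa=(A,q,B)$ is basic and $D_\kappa$ meets every member of $\mathcal S_0$, then no label in $U_\kappa$ answers.

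Indeed, if $q$ answered, then all labels in $D_\kappa$ would give the same answer. But the two one-node trees can only give opposite answers. So $q$ does not answer, and neither does any ancestor of a node labelled $q$.

**i)** *Order $\log\log n$.* The labels are $0$ and $1$. A node with fewer than two children must have label $0$, and every other node must have a child with the opposite label.

One solution is the parity of the distance to the nearest node below with fewer than two children. When $\mathbb P\{\xi=1\}=0$, this distance is the leaf-height. The probability $\beta_j$ that it is at least $j$ satisfies $\beta_1<1$ and $\beta_{j+1}\le\beta_j^2$, so Lemma 2 gives the upper bound.

For the lower bound, the complete $d$-ary trees of heights $r+1$ and $r+2$ force opposite labels at their roots. Give them equal inputs and put each in the hole of a fixed context of length $r+1$ with $O(r)$ nodes. Their roots then have identical $r$-balls, so for one of them at least half of the seedings are fatal. For $r=\lfloor\varepsilon\log\log n\rfloor$ with $\varepsilon$ small, it has at most $\sqrt{\log n}$ nodes, and Lemma 1 applies.

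**ii)** *Order $n^{1/k}$.* A node either answers under the parity rule or takes a *counter* in $\{1,\ldots,k-1\}$. With input $0$, the counter must be $1$. With input $1$, it must be the sum of the counters of its children, or $1$ if there are none. Answering everywhere is valid.

Let $A=B$ be the relation of a context of length one with input $0$ at its root, and let $q=1$. Then $U_\kappa=\{1\}$ and $D_\kappa=Q$. In a gadget with fewer than $k$ holes, give counters to the ancestors of the holes and let all other nodes answer. This proves $P_{k-1}$.

By (∗), any cut witnessing $P_k$ has only counters in $U_\kappa$. A gadget with $k$ holes whose ancestors all have input $1$ would then need a counter of at least $k$ at its root. So $P_k$ fails.

**iii)** *Order $\rho_\ell$, for $\ell\ge2$.* This construction is modelled on the hierarchical colourings of [9]. A label has one entry for each *track* $i=\ell,\ell-2,\ldots$, down to $0$ or $1$. An entry is an answer, even or odd, or the symbol $\bot$, which is forbidden in track $\ell$.

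- In track $0$, the entry is $\bot$ if the input is $1$, and even otherwise.
- In track $1$, answers obey the parity rule.
- In track $i\ge2$, a node is a *stop* if it has fewer than two children or its second child answers in track $i-2$. A stop may answer only even. Any other node may answer only if its first child gives the opposite answer.

Answering everywhere in the tracks $i\ge1$ gives a valid labelling.

For the upper bound, let a node answer in track $1$ when its height is less than $r$. Let it answer in track $i\ge2$ when a stop is reached in fewer than $r$ steps along first children. This takes $O(r)$ rounds. The probability $\beta_i$ that the root of $T$ fails to answer in track $i$ satisfies $\beta_0<1$, $\beta_1\le C/r$, and $\beta_i\le\beta_{i-2}^r$. Hence $\beta_\ell\le\exp(-\gamma\varphi_\ell(r))$, and Lemma 2 shows that $r=O(\rho_\ell)$ is enough.

For the lower bound, suppose that there is a sound plan of depth $\ell$. We find, for each track $i$, a set $S_i\in\mathcal S_i$ all of whose labels have $\bot$ in track $i$. For $i=0$, take the set of a leaf with input $1$. For $i=1$, use (∗).

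For $i\ge2$, let $e$ be a step with the hole as first child, $S_{i-2}$ as second child, and leaves elsewhere. Its spine node is not a stop. Some power $E$ of $e$ is idempotent, so $\mathcal C_i$ contains a cut $\kappa=(E,q,E)$. If $q$ answered in track $i$, then all labels in $D_\kappa$ would give the same answer there. But $D_\kappa$ meets the set of a leaf, which can only answer even. It also meets the set obtained by applying $e$ to that set, which can only answer odd. So $q$ has $\bot$ in track $i$, and we may take $S_i=U_\kappa$.

For $i=\ell$, no such $q$ exists. Thus $H_\ell$ fails, and Lemma 9 gives the lower bound.

Table 1 collects the orders together with the examples that attain them.

**Table 1.** Round complexities on $T_n$.

| First condition to fail | Complexity | Example |
|---|---|---|
| $P_2$ | $\sqrt n$ | Recursions with no constant context |
| $P_k$, $k\ge3$ | $n^{1/k}$ | (ii) |
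| $H_2$ | $\log n$ | The peeling recursions of Theorem 13 |
| $H_{2j}$ | $(\log n)^{1/j}$ | (iii) |
| $H_{2j+1}$ | $(\log n/\log\log n)^{1/j}$ | (iii) |
| None | $O(\log\log n)$ | (i) |

## 7. Further directions

Our trees are directed, as in [11], and the root obeys the same rule as every other node. We expect the same list of orders when nodes do not know which neighbour is their parent, but we have not proved this.

Moments beyond the second were used only in Lemma 6(c). With heavier tails, a single node of large degree can supply many deep branches, and new polynomial exponents may appear.

Finally, Theorem 11 does not subdivide the range below $\log\log n$ when the degrees are unbounded. The worst-case constructions of [6] suggest that some regularity of the allowed tuples would be needed to obtain a gap there.
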